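\documentclass[oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ques}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FO}{\mathrm{FO}}

\title{A short proof of the strong Cobham theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k,\ell\geq 2$ be multiplicatively independent integers. Hieronymi and Schulz showed that adding a $k$-recognizable set and an $\ell$-recognizable set to Presburger arithmetic yields an undecidable theory, unless one of the two sets was already definable. We give a short proof of this theorem. Its main step is a greedy construction of a power of $k$ whose base-$\ell$ expansion carries prescribed digits after those prefixes that are themselves powers of $k$. This gives a single formula that defines every finite directed graph, and Trakhtenbrot's theorem finishes the argument.
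\end{abstract}

\maketitle

\section{Introduction}

Two integers $k,\ell\geq 2$ are \textbf{multiplicatively independent} if $1$ is their only common power. A set $X\subseteq\N^n$ is \textbf{$k$-recognizable} if a finite automaton accepts exactly the base-$k$ expansions of its elements. By the theorem of Cobham \cite{Cobham} and Sem\"enov \cite{Semenov}, a set that is recognizable in two multiplicatively independent bases is definable in \textbf{Presburger arithmetic}, that is, in $(\N,+)$. The purpose of this note is to give a short proof of the following stronger result of Hieronymi and Schulz \cite{HS}.

\begin{thmA}
Suppose that $k,\ell\geq 2$ are multiplicatively independent, that $X\subseteq\N^m$ is $k$-recognizable, and that $Y\subseteq\N^n$ is $\ell$-recognizable. If $(\N,+)$ defines neither $X$ nor $Y$, then the first-order theory $\FO(\N,+,X,Y)$ is undecidable.
\end{thmA}

\noindent With one base the situation is different. The $k$-recognizable sets are the sets definable in $(\N,+,V_k)$, where $V_k(x)$ is the largest power of $k$ dividing $x$, and this structure has a decidable theory \cite{Buechi,BHMV}. Taking $X=Y$ in Theorem A therefore gives back the Cobham--Sem\"enov theorem, by an argument due to B\`es \cite{Bes}. Before \cite{HS}, undecidability had been proved for $(\N,+,V_k,V_\ell)$ by Villemaire \cite{Villemaire} and for $(\N,+,V_k,Y)$ by B\`es \cite{Bes}. Like \cite{HS}, we start from another result of B\`es, which concerns a single base.

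\begin{fact}[{\cite[Theorem 3.1]{Bes}}]\label{fact:bes}
For $k\geq 2$, every $k$-recognizable set $X\subseteq\N^n$ is either definable in $(\N,+)$ or such that $(\N,+,X)$ defines $k^{\N}=\{k^i: i\in\N\}$.
\end{fact}

\noindent Under the hypotheses of Theorem A, the structure $(\N,+,X,Y)$ thus defines both $k^\N$ and $\ell^\N$. Substituting the two definitions into sentences reduces Theorem A to the next statement, which is the problem that \cite{HS} solved.

\begin{thmB}
For multiplicatively independent $k,\ell\geq 2$, no algorithm decides $\FO(\N,+,k^\N,\ell^\N)$.
\end{thmB}

\noindent Multiplication is not definable in this structure \cite{Schulz}, so the method of Villemaire and B\`es does not apply. Hieronymi and Schulz instead store data in small differences $y-z$ with $y\in\ell^\N$ and $z\in k^\N$. Density makes it easy to produce any desired differences. The hard part is to make sure that no unwanted ones occur in between. In \cite[Section 2]{HS} this is done by a Lebesgue measure argument together with separation estimates for a rotation of the circle. The resulting patterns are then used to code matrices, grids and finally runs of Turing machines. Karimov, Luca, Nieuwveld, Ouaknine and Worrell \cite[Section 8]{KLNOW} shortened the coding by using two-counter machines, and Karimov, Nieuwveld and Ouaknine \cite{KNO} developed it into a general method. Reid \cite{Reid} recently proved that the $\exists^*\forall^*$ fragment is already undecidable. He excludes the unwanted differences with lower bounds for linear forms in logarithms.

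\medskip
\noindent Our proof rests on one observation. If $y$ is a power of $\ell$ and $K\leq z$ are powers of $k$, then $0\leq y-z<K$ says that the integer part of $y/K$ is the power $z/K$ of $k$. As $y$ varies, the base-$\ell$ expansion of $y/K$ changes only in the position of the radix point. So we are dealing with a single string of digits. The small differences correspond to the prefixes of this string that are powers of $k$, and their values are given by the digits that follow these prefixes. We can write such a string from left to right: append a block of data, extend to the \emph{least} possible power of $k$, and repeat. Minimality and a divisibility argument show that no unwanted power of $k$ appears (Section \ref{sec:density}). In this way one formula defines a scaled copy of every finite subset of $\N$, and hence every finite directed graph (Section \ref{sec:undec}). No machine has to be simulated, because we can then use the following classical theorem.

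\begin{fact}[{Trakhtenbrot \cite{Trakhtenbrot}; see \cite[Theorem 9.2]{Libkin}}]\label{fact:trakh}
It is undecidable whether a given first-order sentence in the language of one binary relation symbol has a finite nonempty model.
\end{fact}

\noindent Apart from this, the proof of Theorem B uses only Kronecker's approximation theorem. The idea of storing data in the differences $y-z$, and the plan of making nested choices and then applying density once more, are taken from \cite{HS}. Several numbers are packed into one difference also in \cite{Reid}. Proving undecidability by defining all finite graphs with parameters is a standard method; see \cite{ELTT}. What we add is the prefix construction, which replaces the analytic part of the earlier proofs, and the direct passage from it to graphs.

\subsection*{Notation} We have $0\in\N$, and ``power'' means a power with exponent in $\N$. Formulas may contain $<$ and $\leq$, since these are definable in $(\N,+)$. From now on $k,\ell\geq 2$ are multiplicatively independent integers.

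\section{A consequence of density and divisibility}\label{sec:density}

Kronecker's theorem \cite[Theorem 7.8]{Apostol}, applied to the irrational number $\log_\ell k$, gives the following.

\begin{fact}\label{fact:dense}
Each of the sets $\{k^u/\ell^v : u,v\in\N\}$ and $\{\ell^v/k^u: u,v\in\N\}$ is dense in $\R_{>0}$.
\end{fact}

\begin{defn}
Let $p,q$ be positive integers. We call $p$ a \textbf{prefix} of $q$ if $p=\lfloor q/\ell^d\rfloor$ for some $d\in\N$.
\end{defn}

\noindent In other words, $p$ arises from $q$ by deleting the last $d$ digits in base $\ell$. In particular $d$ is unique, the prefix relation is transitive, and of two prefixes of the same number the shorter is a prefix of the longer.

\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item Every positive integer is a prefix of some power of $k$.
\item If $z,z'\in k^\N$ and $z=\lfloor z'/\ell^d\rfloor$ with $d\geq1$, then $z<\ell^d$.
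\end{enumerate}
\end{lem}

\begin{proof}
(1) By Fact \ref{fact:dense}, every interval $[p,p+1)$ with $p\geq1$ contains a number $k^u/\ell^d$.

(2) The remainder $z'-\ell^dz$ lies in $[0,\ell^d)$. It is nonzero by multiplicative independence, and it is a multiple of $z$ because $z$ divides $z'$. Hence $z\leq z'-\ell^dz<\ell^d$.
\end{proof}

\noindent The next lemma is the core of the proof. Think of each $c_i$ as a block of $h$ digits, so that $\ell^hz_i+c_i$ is the number $z_i$ followed by this block.

\begin{lem}\label{lem:main}
Let $h\geq1$ and $c_0,\dots,c_{m-1}\in\{0,\dots,\ell^h-1\}$. There are powers $z_0<\dots<z_m$ of $k$ such that
\begin{enumerate}
\item $\ell^hz_i+c_i$ is a prefix of $z_m$ for every $i<m$, and
\item the prefixes of $z_m$ that are powers of $k$ and at least $z_0$ are exactly $z_0,\dots,z_m$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $z_0\in k^\N$ with $z_0\geq\ell^h$. Given $z_i$ with $i<m$, put $p_i=\ell^hz_i+c_i$, and let $z_{i+1}$ be the least power of $k$ that has $p_i$ as a prefix. It exists by Lemma \ref{lem:basic}(1). Each term of
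\[
z_0<p_0\leq z_1<p_1\leq\dots\leq z_m
\]
is a prefix of the next, so all of them are prefixes of $z_m$.

It remains to rule out a prefix $z\in k^\N$ of $z_m$ with $z_i<z<z_{i+1}$. For such a $z$ we have $z_i=\lfloor z/\ell^d\rfloor$ with $d\geq 1$, and Lemma \ref{lem:basic}(2) gives $\ell^d>z_i\geq\ell^h$. So $z$ is longer than $z_i$ by $d>h$ digits, while $p_i$ is longer than $z_i$ by exactly $h$ digits. Hence $p_i$ is a prefix of $z$, which contradicts the minimality of $z_{i+1}$.
\end{proof}

\begin{ex}
Take $k=2$, $\ell=10$, $h=1$ and $z_0=16$. The digit $c_0=3$ leads to $z_1=2^{14}=16384$, and the digit $c_0=7$ leads to $z_1=2^{24}=16777216$.
\end{ex}

\section{Undecidability of $(\N,+,k^\N,\ell^\N)$}\label{sec:undec}

\subsection{Coding finite subsets of $\N$}
Let $\varphi(x;U,Z_1,Z_2)$ be the formula
\[
\exists y\in\ell^\N\ \exists z\in k^\N\ \big(Z_1\leq z<Z_2\ \wedge\ z+x\leq y<z+x+U\big).
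\]
For $x=aU$ it says that $\lfloor (y-z)/U\rfloor=a$ for some power $y$ of $\ell$ and some power $z$ of $k$ in $[Z_1,Z_2)$.

\begin{lem}\label{lem:sets}
Let $N\in k^\N$ and $A\subseteq\{0,\dots,N-1\}$. There are $U,Z_1,Z_2\in k^\N$ such that for all $a\in\{0,\dots,N-1\}$,
\[
a\in A\quad\Longleftrightarrow\quad (\N,+,k^\N,\ell^\N)\models\varphi(aU;U,Z_1,Z_2).
\]
\end{lem}

\begin{proof}
Write $A=\{a_0,\dots,a_{m-1}\}$, and choose $h$ with $\ell^h\geq 2N$. An interval of length $1/N$ is then at least twice as long as one of length $\ell^{-h}$, so there are $c_i\in\{0,\dots,\ell^h-1\}$ with
\begin{equation}\label{eq:blocks}
\Big[\frac{c_i}{\ell^h},\frac{c_i+1}{\ell^h}\Big)\subseteq\Big[\frac{a_i}{N},\frac{a_i+1}{N}\Big)\qquad(i<m).
\end{equation}
Take $z_0,\dots,z_m$ from Lemma \ref{lem:main}. By Fact \ref{fact:dense} there are $L\in\ell^\N$ and $U\in k^\N$ with $Nz_m\leq L/U<N(z_m+1)$. Put
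\[
K=NU,\qquad Z_1=Kz_0,\qquad Z_2=Kz_m.
\]
Then $\lfloor L/K\rfloor=z_m$, and therefore
\begin{equation}\label{eq:shift}
\lfloor \ell^{-d}L/K\rfloor=\lfloor z_m/\ell^d\rfloor\qquad\text{for all }d\in\N.
\end{equation}

\noindent($\Rightarrow$) Let $i<m$. Write $z_i=\lfloor z_m/\ell^{d_i}\rfloor$ and put $y_i=\ell^{-d_i}L$. By \eqref{eq:shift} we have $y_i\geq Kz_i\geq1$, so $y_i\in\ell^\N$. The prefix of $z_m$ that has $h$ more digits than $z_i$ is $\ell^hz_i+c_i$. Hence \eqref{eq:shift}, with $d=d_i-h$, gives $\lfloor\ell^hy_i/K\rfloor=\ell^hz_i+c_i$. This means that $y_i/K-z_i$ lies in the left-hand interval of \eqref{eq:blocks}. Multiplying \eqref{eq:blocks} by $K=NU$, we obtain
\begin{equation}\label{eq:value}
a_iU\leq y_i-Kz_i<(a_i+1)U.
\end{equation}
So $y=y_i$ and $z=Kz_i$ witness $\varphi(a_iU;U,Z_1,Z_2)$.

\medskip
\noindent($\Leftarrow$) Let $a<N$, and let $y,z$ witness $\varphi(aU;U,Z_1,Z_2)$. Then $z/K$ is a power of $k$ in $[z_0,z_m)$. Since $0\leq y-z<(a+1)U\leq K$, we have
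\[
\lfloor y/K\rfloor=z/K<z_m=\lfloor L/K\rfloor.
\]
Thus $y=\ell^{-d}L$ for some $d\geq1$, and $z/K=\lfloor z_m/\ell^d\rfloor$ by \eqref{eq:shift}. By Lemma \ref{lem:main}(2), there is $i<m$ with $z/K=z_i$. Then $d=d_i$ and $y=y_i$, so \eqref{eq:value} gives $a=\lfloor(y-z)/U\rfloor=a_i\in A$.
\end{proof}

\subsection{Coding finite satisfiability}

\begin{proof}[Proof of Theorem B]
As $k\neq\ell$ and the theorem is symmetric in $k$ and $\ell$, we may assume that $k\geq3$. Then the map $(i,j)\mapsto k^i+2k^j$ is injective on $\N^2$. Indeed, for $i\neq j$ the nonzero base-$k$ digits of $k^i+2k^j$ are a $1$ in position $i$ and a $2$ in position $j$. For $i=j$ the number is $3k^i$, which has only one nonzero digit and determines $i$.

For $U,W,Z_1,Z_2\in k^\N$ with $U<W$, let $G(U,W,Z_1,Z_2)$ be the finite nonempty directed graph, loops allowed, with
\[
\text{vertex set }\ k^\N\cap[U,W)\qquad\text{and edge relation }\ \varphi(v+2v';U,Z_1,Z_2).
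\]
Every finite nonempty directed graph is isomorphic to one of these. To see this, let $n\geq1$ and $E\subseteq\{0,\dots,n-1\}^2$. Apply Lemma \ref{lem:sets} to
\[
N=k^{n+1},\qquad A=\{k^i+2k^j:(i,j)\in E\},
\]
and put $W=k^nU$. For all $i,j<n$ we have $k^i+2k^j<N$, so injectivity and the lemma give
\[
(i,j)\in E\iff k^i+2k^j\in A\iff\varphi(k^iU+2k^jU;U,Z_1,Z_2).
\]
Thus $i\mapsto k^iU$ is an isomorphism from $(\{0,\dots,n-1\},E)$ onto $G(U,W,Z_1,Z_2)$.

Now let $\sigma$ be a sentence in one binary relation symbol $E$. Form $\sigma^*(U,W,Z_1,Z_2)$ by restricting the quantifiers of $\sigma$ to $k^\N\cap[U,W)$ and then replacing each atom $E(v,v')$ by $\varphi(v+v'+v';U,Z_1,Z_2)$. This formula expresses that $G(U,W,Z_1,Z_2)\models\sigma$. Hence $\sigma$ has a finite nonempty model if and only if
\begin{equation}\label{eq:sentence}
\exists U,W,Z_1,Z_2\in k^\N\ \big(U<W\wedge\sigma^*(U,W,Z_1,Z_2)\big)
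\end{equation}
holds in $(\N,+,k^\N,\ell^\N)$. Since \eqref{eq:sentence} is computable from $\sigma$, the theorem follows from Fact \ref{fact:trakh}.
\end{proof}

\noindent Together with Fact \ref{fact:bes}, this completes the proof of Theorem A.

\section{A model-theoretic consequence}

Lemma \ref{lem:sets} also locates the theory in Shelah's hierarchy of independence properties; see \cite{CPT} for background.

\begin{defn}
A structure has the \textbf{$n$-independence property} if some formula $\psi(\bar p;x_1,\dots,x_n)$ has the following property. For every $R\geq2$ there are elements $b_{i,j}$, where $1\leq i\leq n$ and $0\leq j<R$, such that each subset of $\{0,\dots,R-1\}^n$ equals
\[
\{(j_1,\dots,j_n):\psi(\bar p;b_{1,j_1},\dots,b_{n,j_n})\text{ holds}\}
\]
for a suitable tuple $\bar p$.
\end{defn}

\noindent The case $n=2$ of the next result is \cite[Theorem 4.2]{HS}.

\begin{thm}
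The structure $(\N,+,k^\N,\ell^\N)$ has the $n$-independence property for every $n\geq1$.
\end{thm}

\begin{proof}
Let $\psi$ be $\varphi(x_0+x_1+\dots+x_n;U,Z_1,Z_2)$, with $\bar p=(x_0,U,Z_1,Z_2)$. Given $R$, list all subsets of $\{0,\dots,R-1\}^n$ as $S_0,\dots,S_{t-1}$. Apply Lemma \ref{lem:sets} to some $N\in k^\N$ with $N\geq tR^n$ and to
\[
A=\{sR^n+j_1+j_2R+\dots+j_nR^{n-1}\ :\ s<t,\ (j_1,\dots,j_n)\in S_s\}.
\]
Put $b_{i,j}=jR^{i-1}U$. By uniqueness of base-$R$ expansions, the tuple $\bar p=(sR^nU,U,Z_1,Z_2)$ picks out $S_s$.
\end{proof}

\section{Conclusion and open questions}

\subsection{Other domains} Every quantifier in \eqref{eq:sentence} ranges over $k^\N$ or $\ell^\N$. Its truth value is therefore unchanged if $(\N,<,+)$ is replaced by $(\Z,<,+)$, $(\Q,<,+)$ or $(\R,<,+)$. So the expansions of these ordered groups by $k^\N$ and $\ell^\N$ have undecidable theories too; compare \cite[Section 5.1]{HS}.

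\subsection{Quantifier alternation} The existential fragment of $\FO(\Z,0,1,<,+,k^\N,\ell^\N)$ is decidable \cite{KLNOW}, and its $\exists^*\forall^*$ fragment is not \cite{Reid}. Our reduction does not give the latter refinement, because \eqref{eq:sentence} inherits the quantifiers of $\sigma$.

\begin{ques}
Can a variant of Lemma \ref{lem:main} replace the bounds for linear forms in logarithms in the proof of Reid's theorem?
\end{ques}

\subsection{Other numeration systems} Hieronymi and Schulz ask whether Theorem A holds for Pisot numeration systems \cite[Question 5.2]{HS}. Our argument uses that the bases are integers in two places: multiplication by $\ell$ shifts digits, and each power of $k$ divides the next. It would be interesting to find substitutes for these two facts in that setting.

\end{document}
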